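\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{booktabs}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}

\def\operation#1{\textsf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Thick}{\textsc{Thick}}
\newcommand{\Embed}{\textsc{Embed}}

\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\begin{document}

\title{Thickenability in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A simplicial complex is $d$-thickenable if it embeds in some orientable $d$-manifold. Fulek and T\'oth proved that 3-thickenability of 2-complexes can be tested in polynomial time. We determine, for all fixed $k$ and $d\ge 4$, whether $d$-thickenability of $k$-complexes is tractable. The problem is trivial for $d\ge 2k$. For $d<2k$ it is NP-hard, with one exception: 7-thickenability of 4-complexes can be tested in polynomial time.

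The central case is $d=2k-1$. For every $k\ge4$ we give a complete obstruction to thickenability in this dimension. It is a linear condition on the Stiefel--Whitney classes of an unknown vector bundle. For $k=4$ these classes are independent, and the problem reduces to linear algebra. For $k\ge5$ they satisfy a quadratic relation, and the problem is NP-complete. Thus, for $k\ge5$, embedding a $k$-complex in some $(2k-1)$-manifold is hard, although embeddability in $\R^{2k-1}$ is decidable in polynomial time. This reverses the situation in dimension three.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\paragraph{Thickenability} asks whether a complex fits into a manifold of a given dimension when we are free to choose the manifold. For 2-complexes and orientable 3-manifolds, Neuwirth~\cite{Neu} expressed the answer in terms of compatible planar embeddings of the vertex links. Building on work of Carmesin~\cite{Car}, Fulek and T\'oth~\cite{FT} showed that this condition can be tested in polynomial time, and thereby solved clustered planarity. Bl\"asius, Fink, and Rutter~\cite{BFR} later gave a quadratic algorithm. We study the same question in all dimensions.

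Complexes are finite and simplicial, and a \textbf{$k$-complex} has dimension at most $k$. Unless stated otherwise, manifolds are smooth and carry the piecewise linear (PL) structure given by a smooth triangulation. A complex is \textbf{$d$-thickenable} if it has a PL embedding in some orientable $d$-manifold. For fixed $k\le d$ we consider the following problem.

\begin{problem}[$\Thick(k,d)$]
Given a $k$-complex $K$, decide whether $K$ is $d$-thickenable.
\end{problem}

\paragraph{Embeddability in $\R^d$.}
The complexity of $\Embed(k,d)$, which asks for a PL embedding of a $k$-complex in $\R^d$, is much better understood. \v{C}adek, Kr\v{c}\'al, and Vok\v{r}\'inek~\cite{CKV} solved it in polynomial time in the \emph{metastable range} $2d\ge 3k+3$. Matou\v{s}ek, Tancer, and Wagner~\cite{MTW} proved it NP-hard whenever $d\ge4$ and $2d\le 3k+2$. By a theorem of de~Mesmay, Rieck, Sedgwick, and Tancer~\cite{MRST}, $\Embed(2,3)$ is NP-hard as well.

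In dimension three, then, the freedom to choose the manifold makes a hard problem easy. One might expect the same in higher dimensions, at least in the metastable range, where even the Euclidean problem is easy. We show that this expectation fails.

\paragraph{Results.}
We settle the tractability of $\Thick(k,d)$ for every $d\ge4$ (Theorem~\ref{thm:all}):
\begin{quote}
\emph{If $d\ge2k$, every instance is positive. If $(k,d)=(4,7)$, the problem is solvable in polynomial time. In every other case it is NP-hard.}
\end{quote}
For $2d\le 3k+1$, hardness follows from~\cite{MTW,MRST} by taking cones. The other nontrivial cases need new methods, because all vertex links then lie in the metastable range.

The key case is $d=2k-1$, the direct analog of the problem in~\cite{FT}. For $k\ge4$ we characterize the $(2k-1)$-thickenable $k$-complexes by a cohomological condition (Theorem~\ref{thm:criterion}). This yields the algorithm for $k=4$, and membership in NP for all $k\ge5$ (Theorem~\ref{thm:alg}). We then prove NP-completeness for all $k\ge5$ (Theorem~\ref{thm:hard}). Table~\ref{tab:line} compares the outcome with the Euclidean problem.

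\begin{table}[htbp]
\centering
\begin{tabular}{lcccc}
\toprule
 & $k=2$ & $k=3$ & $k=4$ & $k\ge5$\\
\midrule
$\Embed(k,2k-1)$ & NP-hard~\cite{MRST} & NP-hard~\cite{MTW} & NP-hard~\cite{MTW} & P~\cite{CKV}\\
$\Thick(k,2k-1)$ & P~\cite{FT} & NP-hard & \textbf{P} & \textbf{NP-complete}\\
\bottomrule
\end{tabular}
\caption{The two problems for $d=2k-1$.}
\label{tab:line}
\end{table}

\paragraph{Immersions and characteristic classes.}
A complex is $d$-thickenable if and only if it immerses in some orientable $d$-manifold. For a \emph{given} target, obstructions to immersions of polyhedra go back to Wu~\cite{Wu}, and Harris~\cite{Har} proved their completeness in the metastable range. The polynomials in Stiefel--Whitney classes that appear below are in the spirit of Haefliger~\cite{Hae}, and our geometric tools are the classical finger moves and the Whitney trick. The additional difficulty here is that no target is given. We have to construct it, and to understand how the obstruction varies with it.

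Thickenings up to homotopy were studied by Wall~\cite{Wall}, and embeddings in pseudomanifolds by Jankiewicz and Schreve~\cite{JS}. Quadratic equations also govern embeddings of $k$-complexes in a given $2k$-manifold, as shown by Pat\'ak and Tancer~\cite{PT}. Manin and Weinberger~\cite{MW} used a quadratic relation between Euler and Pontryagin classes to prove that smooth immersibility of manifolds is undecidable in certain dimensions. Our reduction uses a different relation, modulo~4.

\paragraph{Organization.}
Section~\ref{sec:criterion} proves the characterization and derives the algorithms. Section~\ref{sec:hard} proves NP-hardness for $d=2k-1\ge9$. Section~\ref{sec:rest} completes the classification and lists the questions that we leave open.

\section{Thickenings in Dimension $2k-1$}
\label{sec:criterion}

Throughout this section, $k\ge4$, $d=2k-1$, and $K$ is a $k$-complex. We orient every simplex of $K$. The letters $\sigma$ and $\tau$ denote closed $k$-simplices of $K$, the letter $\eta$ denotes a closed $(k-1)$-simplex, and $[\tau:\eta]$ is the incidence number.

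\subsection{High Level Overview}

Suppose that $K$ lies in a manifold with tangent bundle $\xi$. Then two nearby points of $K$ determine a nonzero vector of $\xi$, which changes sign when the points are exchanged. This forces a certain Euler class to vanish (Section~\ref{ssec:prelim}).

For the converse, we start from an abstract bundle $\xi$ for which this class vanishes. We remove a ball from every $k$-simplex and map the rest of $K$ to a manifold built from $\xi$. The map is locally injective except at finitely many points (Section~\ref{ssec:pre}). Three operations create, move, and cancel the singularities at these points (Section~\ref{ssec:ops}). The Euler class counts the singularities, and its vanishing lets us remove them all. We then restore the missing balls as cores of handles (Section~\ref{ssec:main}).

\subsection{Preliminaries}
\label{ssec:prelim}

We use PL general position and the Whitney trick as in~\cite{RS}. An \textbf{immersion} of a polyhedron is a locally injective PL map. A \textbf{regular homotopy} is a PL homotopy whose level-preserving track is an immersion. We also need three classical facts.
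\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} An immersion of a compact polyhedron $P$ in a manifold $Q$ factors as an embedding of $P$ in a manifold $W$ of the same dimension as $Q$, followed by a local homeomorphism $W\to Q$~\cite{LS}. The \textbf{induced neighborhood} $W$ inherits a smooth structure and an orientation from $Q$, if $Q$ has them.
\item\label{F2} A topological embedding of a polyhedron in a PL manifold, in codimension at least~3, can be approximated by PL embeddings~\cite{Bry}.
\item\label{F3} The Euler class of a vector bundle of odd rank $n$, with integer coefficients twisted by $w_1$, is the image of $w_{n-1}$ under the twisted Bockstein homomorphism~\cite[\S38]{St}.
\end{enumerate}

\paragraph{Pairs of nearby points.}
Let $S\subset K\times K\times K$ be the union of the cells $\rho\times\alpha\times\beta$, where $\rho,\alpha,\beta$ are nonempty simplices such that $\alpha\cap\beta=\emptyset$, the vertices of $\rho$ and $\alpha$ span a simplex of $K$, and so do the vertices of $\rho$ and $\beta$. For fixed $k$, the size of $S$ is polynomial in that of $K$. Exchanging the last two coordinates is a free involution of $S$; let $\overline S$ be the quotient. The first coordinate defines a map $\mu:\overline S\to K$.

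For $(m,a,b)\in S$ and $0<\varepsilon<1$, put
\begin{equation}\label{eq:pair}
x=(1-\varepsilon)m+\varepsilon a,\qquad y=(1-\varepsilon)m+\varepsilon b.
\end{equation}
This identifies $S\times(0,1)$ with the open set $O\subset K\times K$ of pairs $x\ne y$ whose smallest closed simplices intersect. Indeed, in barycentric coordinates $(1-\varepsilon)m$ is the coordinatewise minimum of $x$ and $y$, and $2\varepsilon=\|x-y\|_1$. The smallest simplices containing $x$ and $y$ do not depend on $\varepsilon$.

Let $\lambda_S$ be the line bundle of the double cover $S\to\overline S$, let $t=w_1(\lambda_S)$, and let $\Z^t$ denote the integers twisted by $t$. For a vector bundle $\xi$ over $K$, the sections of $\mu^*\xi\otimes\lambda_S$ are the sections of the pullback of $\xi$ to $S$ that are odd under the involution.

\begin{definition}
An oriented vector bundle $\xi$ of rank $d$ over $K$ is \textbf{admissible} if the class
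\[
\theta(\xi)=\sum_{i\ge0}\mu^*w_{2i}(\xi)\;t^{\,2k-2-2i}\ \in H^{2k-2}(\overline S;\Z_2)
\]
is the reduction modulo 2 of a class in $H^{2k-2}(\overline S;\Z^t)$.
\end{definition}

\begin{lemma}\label{lem:euler}
A bundle $\xi$ is admissible if and only if the Euler class of $\mu^*\xi\otimes\lambda_S$ vanishes. If $K$ is embedded in an oriented $d$-manifold $Q$, then $TQ|_K$ is admissible.
\end{lemma}
\begin{proof}
Since $d$ is odd and $\xi$ is oriented, $w_1(\mu^*\xi\otimes\lambda_S)=t$. By the splitting principle,
\[
w_{d-1}(\mu^*\xi\otimes\lambda_S)=\sum_j(d-j)\,\mu^*w_j(\xi)\,t^{d-1-j}=\theta(\xi).
\]
The first claim now follows from~\ref{F3} and the Bockstein exact sequence. For the second, choose a Riemannian metric on $Q$ and a small $\varepsilon$. With $x,y$ as in~\eqref{eq:pair}, the vector $\exp_m^{-1}(x)-\exp_m^{-1}(y)$ defines an odd section without zeros.
\end{proof}

\subsection{Preprocessing}
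\label{ssec:pre}

Fix an oriented bundle $\xi$ of rank $d$ over $K$. Write the points of $\R^d$ as $(u,v)\in\R^k\times\R^{k-1}$, and identify each $k$-simplex $\sigma$ with the ball $\{|u|\le3,\ v=0\}$ by a piecewise smooth homeomorphism. For a small $\delta>0$, the \textbf{shell} of $\sigma$ is its part $1\le|u|\le1+\delta$. Let $P$ be obtained from $K$ by removing the part $|u|<1$ of every $k$-simplex, and $P^-$ by removing the part $|u|<1+\delta$. We choose the identifications so that $P$ and $P^-$ are subpolyhedra.

\begin{lemma}\label{lem:pre}
For sufficiently small $\delta$, there are an oriented $d$-manifold $Q$, a map $f:P\to Q$, and, for every $\sigma$, a smooth orientation-preserving embedding $\varphi_\sigma$ into $Q$ of a neighborhood of the shell in $\R^d$, with the following properties.
\begin{enumerate}[(a),nosep]
\item The images of the maps $\varphi_\sigma$ are disjoint, and $f=\varphi_\sigma$ on the shell of $\sigma$.
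\item Gluing $f^*TQ$ to the trivial bundles over the removed balls by the differentials $d\varphi_\sigma$ gives a bundle isomorphic to $\xi$.
\item The map $f$ is simplicial for some triangulations of $P$ and $Q$, and it is locally injective except at vertices of $P^-$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $d>2(k-1)$, there are an oriented $d$-manifold $Q$ without boundary and a map $f$ from the $(k-1)$-skeleton of $K$ to $Q$ such that $f^*TQ$ is the restriction of $\xi$~\cite[\S5]{Wall}. (One attaches a handle for each simplex. The attaching spheres embed by general position, and their normal bundles are in the stable range, so they can be framed as prescribed by $\xi$.)

An oriented trivialization of $\xi|_\sigma$ trivializes $f^*TQ$ over $\partial\sigma$. By Hirsch's theorem~\cite{Hir}, every bundle isomorphism from the tangent bundle of an open $d$-manifold to $TQ$, covering any map, is homotopic to the differential of an immersion. Hence there is an immersion $\varphi_\sigma$ of a neighborhood of the sphere $\{|u|=1,\ v=0\}$ such that $(\varphi_\sigma,d\varphi_\sigma)$ on this sphere is homotopic to $f|_{\partial\sigma}$ with its trivialization. Since $2(k-1)<d$, we may assume that the spheres are embedded and disjoint, and so are small neighborhoods of them. Define $f$ by $\varphi_\sigma$ on the shell, and by the homotopy between the shell and $\partial\sigma$. This gives (a) and (b).

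Triangulate $Q$ so that $f$ is PL on the shells, and put $f$ in general position relative to the shells. Then $f$ is nondegenerate and its double point set has dimension at most $2k-d=1$. Subdivide so that $f$ is simplicial, and so that $P^-$ and all the sets $\rho\cap P$, $\rho\in K$, are subcomplexes. If $f$ were not injective on the open star of a simplex of positive dimension, two distinct simplices of dimension at least 2 would have the same image, which is impossible. This gives~(c).
\end{proof}

We call the vertices and edges of this triangulation of $P^-$ \textbf{fine}. For a fine vertex $z$, let $L_z$ be its link in $P$, and let $S_z$ be the link of $f(z)$ in $Q$, a sphere of dimension $2k-2$. Near $z$, the map $f$ is the cone on an immersion $f_z:L_z\to S_z$. If $z\in\sigma$, then $\sigma\cap L_z$ is a ball or a sphere of dimension $k-1$. Its interior is the \textbf{sheet} of $\sigma$, and it is connected.

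If $g$ is regularly homotopic to $f_z$, we can \textbf{replace} $f_z$ by $g$. That is, we run the homotopy in the outer half of a small cone at $z$, and use the cone on $g$ in the inner half. The new map is still locally injective near $z$, except possibly at $z$ itself. If $g$ is an embedding, it is locally injective at $z$ too.

\paragraph{Counting double points.}
An immersion $g:L_z\to S_z$ is \textbf{generic} if its multiple points are finitely many transversal crossings between sheets. A crossing between the sheets of $\sigma$ and $\tau$ gives a ray in $\sigma\times\tau$, starting at $(z,z)$, that consists of pairs with equal images under the cone on $g$. Orient this ray as the preimage of the diagonal of $Q\times Q$. The \textbf{sign} of the crossing is $+1$ if the ray points away from $(z,z)$, and $-1$ otherwise. Up to a global convention, this is the usual intersection sign in $S_z$. Exchanging the two sheets multiplies it by $(-1)^{k+1}$.

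Let $F$ be the abelian group generated by symbols $[\sigma,\tau]$ for $\sigma\cap\tau\ne\emptyset$, where $\sigma=\tau$ is allowed, subject to the relations $[\tau,\sigma]=(-1)^{k+1}[\sigma,\tau]$. Let $F_z\subset F$ be generated by the symbols with $z\in\sigma\cap\tau$. The \textbf{count} of a generic immersion is the sum in $F_z$, over its crossings, of the sign times the symbol.

For every $z$, fix an induced neighborhood $N_z\supset L_z$ of $f_z$, and an ambient isotopy of $N_z$ that moves $L_z$ into general position with respect to $N_z\to S_z$. This gives a regular homotopy from $f_z$ to a generic immersion that has no crossing at a vertex of $L_z$. Let $c_z\in F_z$ be its count.

\subsection{Elementary Operations}
\label{ssec:ops}

\paragraph{\operation{Transfer$(e,\sigma,\tau)$}.}
We are given a fine edge $e=zz'$ in $\sigma\cap\tau$. The map $f$ restricts to an embedding $h$ of the link of $e$, which has dimension at most $k-2$, in the link of $f(e)$, which is a $(2k-3)$-sphere. On a thin spindle around $e$, the map $f$ is the suspension, with poles $z$ and $z'$, of the cone on $h$.

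Push a finger from the part of the link that lies in $\sigma$ through the part that lies in $\tau$. This is a regular homotopy from $h$ to another embedding. It has a single crossing, whose sign we may choose. Run it in the outer half of the cone, and cone off the new embedding in the inner half. We obtain an immersion of the cone with one double point. Use its suspension in place of $f$ on the spindle.

\begin{lemma}\label{lem:transfer}
After \operation{Transfer$(e,\sigma,\tau)$}, the map is still locally injective away from the fine vertices. The new link maps at $z$ and $z'$ are regularly homotopic to generic immersions with counts $c_z\pm[\sigma,\tau]$ and $c_{z'}\mp[\sigma,\tau]$, where the sign can be prescribed. Any finite collection of such operations can be performed simultaneously.
\end{lemma}
\begin{proof}
The suspension of an immersion is locally injective away from the poles. The operation changes $L_z\to N_z$ only in an arbitrarily small ball around the vertex of $L_z$ that corresponds to $e$. After the chosen isotopy of $N_z$, the image of a sufficiently small such ball in $S_z$ meets no other part of $L_z$. So exactly one crossing is added at $z$, and likewise at $z'$. They are the two ends of the suspended double point, an arc from $z$ to $z'$, and hence have opposite signs.

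Several crossings along one edge can be made in a single regular homotopy of $h$. The spindles of different edges meet only at their poles.
\end{proof}

\paragraph{\operation{Finger$(z,\sigma,\eta)$}.}
We are given a generic immersion of $L_z$, where $z\in\sigma\cap\eta$. Push a finger from the sheet of $\sigma$ around a generic point of $\eta\cap L_z$. This regular homotopy is van Kampen's finger move. It creates one crossing with the sheet of each $\tau\supset\eta$, and changes the count by
\begin{equation}\label{eq:finger}
\pm\sum_{\tau\supset\eta}[\tau:\eta]\,[\sigma,\tau],
\end{equation}
where the sign can be prescribed. Let $R\subset F$ be the subgroup generated by the elements~\eqref{eq:finger}, over all $\sigma$ and $\eta$ with $\sigma\cap\eta\neq\emptyset$.

\paragraph{\operation{Cancel$(z)$}.}
We are given a generic immersion of $L_z$ with count zero. We remove its crossings as follows.

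\begin{lemma}\label{lem:cancel}
A generic immersion $L_z\to S_z$ with count zero is regularly homotopic to an embedding.
\end{lemma}
\begin{proof}
The crossings can be matched in pairs with the same two sheets and opposite signs. (If $\sigma=\tau$ and $k$ is even, the sign of a crossing depends on the order of its two preimages, which we choose suitably.) The sheets are connected and have dimension $k-1\ge3$. Hence each pair lies on an embedded Whitney circle that avoids all other crossings. Since $2+2<2k-2$ and $2+(k-1)<2k-2$, this circle bounds an embedded disc in $S_z$ whose interior misses the image of $L_z$. The Whitney trick removes the pair.
\end{proof}

\subsection{The Obstruction}
\label{ssec:main}

\begin{lemma}\label{lem:count}
If $\xi$ is admissible, then $\sum_z c_z\in R$.
\end{lemma}
\begin{proof}
Put $c=\sum_zc_z$. Homomorphisms to $\Q/\Z$ separate the elements of an abelian group. So it suffices to show that $\gamma(c)=0$ for every homomorphism $\gamma:F\to\Q/\Z$ that vanishes on $R$.

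Consider the $2k$-chain
\[
\Gamma=\sum_{\sigma\cap\tau\ne\emptyset}\gamma([\sigma,\tau])\;\sigma\times\tau
\]
in $K\times K$. The exchange of the factors multiplies product orientations by $(-1)^k$ and symbols by $(-1)^{k+1}$, so it takes $\Gamma$ to $-\Gamma$. Since $\gamma$ vanishes on~\eqref{eq:finger}, the boundary of $\Gamma$ is supported on products of disjoint simplices, and these miss $O$. Hence $\Gamma$ restricts to a locally finite cycle in $O=S\times(0,1)$. This restriction is the product of $(0,1)$ with a $d$-cycle in $S$. The latter descends to a $d$-cycle $\overline\Gamma$ in $\overline S$ with coefficients in $\Q/\Z$ twisted by $t$.

Let $\widehat f$ be obtained from $f$ by replacing every $f_z$ with the chosen generic immersion. We use $\widehat f$ in Lemma~\ref{lem:pre}(b) to represent $\xi$. Choose a metric on $Q$ for which every $\varphi_\sigma$ is an isometry near the sphere $|u|=1$, and fix a small $\varepsilon$. With $x,y$ as in~\eqref{eq:pair}, define
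\[
s(m,a,b)=\exp_{\widehat f(m)}^{-1}\widehat f(x)-\exp_{\widehat f(m)}^{-1}\widehat f(y)
\]
if $m$ is not close to a removed ball. Put $s(m,a,b)=(u(x)-u(y),0)$ if $m$ is in or close to one. The two formulas agree where both apply, so $s$ is a section of $\mu^*\xi\otimes\lambda_S$.

The section vanishes exactly when $x,y\in P$ and $\widehat f(x)=\widehat f(y)$. The map $\widehat f$ is locally injective away from the fine vertices. By compactness, for small $\varepsilon$ every such pair therefore lies on the ray of a crossing. Along each ray, $\|x-y\|_1$ grows linearly from 0, so the ray gives exactly one zero of $s$ in $\overline S$. This zero lies over the interior of the corresponding cell $\sigma\times\tau$, and its local degree is the sign of the crossing, up to a global sign. Consequently, the Euler class of $\mu^*\xi\otimes\lambda_S$ takes the value $\pm\gamma(c)$ on $\overline\Gamma$. By Lemma~\ref{lem:euler}, this value is zero.
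\end{proof}

\begin{theorem}\label{thm:criterion}
Let $k\ge4$. A $k$-complex is $(2k-1)$-thickenable if and only if it carries an admissible bundle.
\end{theorem}
\begin{proof}
Necessity is part of Lemma~\ref{lem:euler}. Conversely, let $\xi$ be admissible, and apply Lemma~\ref{lem:pre}.

Consider the summation map $\bigoplus_zF_z\to F$. If $\sigma\cap\tau\ne\emptyset$, then $\sigma\cap\tau\cap P^-$ is connected: it is a simplex for $\sigma\ne\tau$, and a collar of $\partial\sigma$ for $\sigma=\tau$. Hence the kernel of this map is generated by the changes of counts in Lemma~\ref{lem:transfer}. Moreover, each generator~\eqref{eq:finger} of $R$ is produced by \operation{Finger} at a vertex of $\sigma\cap\eta$. By Lemma~\ref{lem:count}, suitable \operation{Transfer} operations followed by suitable \operation{Finger} operations therefore make every count zero.

Now apply \operation{Cancel} at every fine vertex, and replace each link map by the resulting embedding. We obtain an immersion $P\to Q$. All changes were made arbitrarily close to $P^-$, so the immersion still agrees with $\varphi_\sigma$ near $|u|=1$.

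Take an induced neighborhood of this immersion. Near each boundary sphere $|u|=1$ of $P$, the map $\varphi_\sigma$ identifies it with an open subset of $\R^d$. We may thus shrink it to a neighborhood of $P$ that ends in the products $\{|u|=1,\ |v|\le\delta'\}$, for a small $\delta'>0$. Attach the handle $\{|u|\le1,\ |v|\le\delta'\}$ for every $\sigma$. Its core restores the removed ball. The result is an oriented $d$-manifold that contains $K$, and by~\ref{F2} the embedding can be made PL.
\end{proof}

\subsection{Algorithms}
\label{ssec:alg}

Admissibility depends only on the Stiefel--Whitney classes of $\xi$, so we need to know which classes can occur. As $d>k$, oriented bundles of rank $d$ over $K$ correspond to homotopy classes of maps $K\to BSO$.

\begin{lemma}\label{lem:four}
If $K$ is a 4-complex, every pair $(u_2,u_4)\in H^2(K;\Z_2)\times H^4(K;\Z_2)$ equals $(w_2(\xi),w_4(\xi))$ for some oriented bundle $\xi$.
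\end{lemma}
\begin{proof}
We have $\pi_2(BSO)=\Z_2$ and $\pi_3(BSO)=0$, so there is no obstruction to realizing $u_2$. The quotient of $K$ by its 3-skeleton is a wedge of 4-spheres, and the quaternionic Hopf bundle over $S^4$ has $w_4\ne0$. By adding a bundle pulled back from this wedge, we can change $w_4$ by any class without changing $w_2$.
\end{proof}

In general, the classes that occur have short certificates.

\begin{lemma}\label{lem:certificate}
For every $k$ there are an integer $n$, a Kan complex $B'$ with finitely many simplices in each dimension, and classes $w_j'\in H^j(B';\Z_2)$ for $j\le k$ and $p'_i\in H^{4i}(B';\Z_n)$ for $4i\le k$, with the following property. Classes $u_j\in H^j(K;\Z_2)$, $j\le k$, of a $k$-complex $K$ with ordered vertices are the Stiefel--Whitney classes of an oriented bundle if and only if there is a simplicial map $g:K\to B'$ such that $g^*w_j'=u_j$ for all $j$, and every $g^*p_i'$ is the reduction of an integral class.
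\end{lemma}
\begin{proof}
Let $B$ be the $k$-th Postnikov stage of $BSO$, and put $G=\prod_{4i\le k}K(\Z,4i)$ and $G_n=\prod_{4i\le k}K(\Z_n,4i)$. The Pontryagin classes define a rational equivalence $B\to G$. It factors as a finite tower of principal fibrations whose fibers are Eilenberg--MacLane spaces of finite groups. We claim that every stage $E$ of this tower is a homotopy pullback $G\times_{G_n}E_n$, for some $n$ and some space $E_n$ with finitely many nonzero homotopy groups, all of them finite.

This is clear for $E=G$. Suppose that it holds for $E$, and put $E_{n'}=G_{n'}\times_{G_n}E_n$ for the multiples $n'$ of $n$. For a finite abelian group $\pi$, we have $H^*(G;\pi)=\varinjlim H^*(G_{n'};\pi)$; see~\cite{AM}. Comparing Serre spectral sequences, we get $H^*(E;\pi)=\varinjlim H^*(E_{n'};\pi)$. So the next $k$-invariant comes from some $E_{n'}$, and the claim holds for the next stage.

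Thus $B\simeq G\times_{G_n}B_n$. By the same limit formula, we may enlarge $n$ so that the classes $w_j$, $j\le k$, come from $B_n$. Let $B'$ be a minimal Kan model of $B_n$. It has finitely many simplices in each dimension because its homotopy groups are finite. Let the classes $p_i'$ be given by the map to $G_n$. A map $K\to B'$ lifts to $B$ exactly when the pullbacks of the $p_i'$ lift to integral classes. Every map $K\to B$ lifts to $BSO$, since $\dim K\le k$.
\end{proof}

\begin{theorem}\label{thm:alg}
$\Thick(4,7)$ is solvable in polynomial time. For every $k\ge5$, $\Thick(k,2k-1)$ is in NP.
\end{theorem}
\begin{proof}
In polynomial time we can compute a triangulation of $\overline S$, a simplicial approximation of $\mu$, and a cocycle that represents $t$. A class in $H^*(\overline S;\Z_2)$ is a reduction from $\Z^t$ if and only if any given cocycle representing it is congruent modulo 2 to a $\Z^t$-cocycle.

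Let $k=4$. By Theorem~\ref{thm:criterion} and Lemma~\ref{lem:four}, $K$ is 7-thickenable if and only if there are integer cochains $u_2,u_4$ on $K$ and a $\Z^t$-cocycle $y$ on $\overline S$ such that $u_2$ is a cocycle modulo 2 and
\[
y\equiv t^6+\mu^*u_2\smile t^4+\mu^*u_4\smile t^2\pmod 2 .
\]
This is a system of linear Diophantine equations of polynomial size, which can be solved in polynomial time~\cite{KB}.

For $k\ge5$, the certificate is a map $g$ as in Lemma~\ref{lem:certificate}. It assigns to each simplex of $K$ an element of a fixed finite set. The relevant skeleton of $B'$, and cocycles for $w_j'$ and $p_i'$, depend only on $k$. The conditions that each $g^*p_i'$ lifts to an integral class, and that the classes $g^*w_j'$ satisfy the admissibility condition, are again linear Diophantine systems.
\end{proof}

\section{Beyond Dimension Seven}
\label{sec:hard}

In this section $k\ge5$ and $d=2k-1$. We prove that $\Thick(k,d)$ is NP-hard. Truth values will be the values of $w_2$ of the ambient manifold on certain surfaces in the complex. The nonlinearity comes from the identity
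\begin{equation}\label{eq:square}
\mathcal P(w_2)\equiv p_1+2w_4\pmod 4,
\end{equation}
which holds for all oriented vector bundles~\cite{Th}. Here $\mathcal P$ is the Pontryagin square, and $\mathcal P(x\bmod 2)=x^2\bmod 4$ for an integral class $x$. Our gadgets force $p_1$ and $w_4$ to vanish on a 4-manifold, which leaves a quadratic equation for $w_2$.

\paragraph{Bundles of triods.}
Let $T\subset\R^2$ be the triod formed by the segments from $0$ to three unit vectors $e_1,e_2,e_3$ with sum zero. The reflection that exchanges $e_1$ and $e_2$ preserves $T$. Hence $\Z_2^r$ acts on the pair $T^r\subset\R^{2r}$.

Let $N$ be a closed connected manifold of dimension $i<k$, and put $r=k-i$. A homomorphism $\pi_1(N)\to\Z_2^r$ defines a flat vector bundle $\lambda$ of rank $2r$ over $N$, and a subbundle $X\subset\lambda$ with fiber $T^r$. The polyhedron $X$ has dimension $k$, and it contains $N$ as the zero section.

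\begin{lemma}\label{lem:triods}
If $X$ is embedded in a $d$-manifold $Q$, then $\big\langle w(TQ|_N)\,w(TN\oplus\lambda)^{-1},[N]\big\rangle=0$.
\end{lemma}
\begin{proof}
For small $u\in\R^2$, choose $j$ that maximizes $\langle u,e_j\rangle$. Let $g(u)$ be $e_j$ times the difference between the two largest of the three numbers $\langle u,e_1\rangle,\langle u,e_2\rangle,\langle u,e_3\rangle$. Then $g$ is a continuous map to $T$ that commutes with the reflection. If $g(u)=g(-u)$, then all three numbers are equal, and so $u=0$.

Put $\alpha=TN\oplus\lambda$, a bundle of rank $a=2k-i$. For a short vector $\omega=(v,u_1,\dots,u_r)\in\alpha_x$, let $\Psi(\omega)\in X$ be the point obtained by transporting $(g(u_1),\dots,g(u_r))$ along the geodesic from $x$ to $\exp_xv$. If $\omega\ne0$, then $\Psi(\omega)\ne\Psi(-\omega)$. Using the exponential map of $Q$, we see that
\[
\omega\mapsto\exp_x^{-1}\Psi(\omega)-\exp_x^{-1}\Psi(-\omega)
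\]
is an odd fiberwise map without zeros from a small sphere bundle of $\alpha$ to $TQ|_N$.

On the projective bundle of $\alpha$, the tensor product of $TQ|_N$ with the tautological line bundle therefore has a section without zeros. Hence $\sum_jw_j(TQ)\,t^{d-j}=0$, where $t$ is the class of that line bundle. Integration along the fiber takes $t^{a-1+m}$ to the part of degree $m$ of $w(\alpha)^{-1}$. Since $d-j=a-1+(i-j)$, the lemma follows.
\end{proof}

\paragraph{The constant gadget.}
Let $N_0=S^1\times S^1$ and $r=k-2$. Let the two generators of $\pi_1(N_0)$ reflect the first and the second factor of $T^r$, respectively. Denote the resulting bundle of triods by $X_0$.

\begin{lemma}\label{lem:constant}
The polyhedron $X_0$ is $d$-thickenable. Every oriented $d$-manifold $Q\supset X_0$ satisfies $\langle w_2(Q),[N_0]\rangle=1$.
\end{lemma}
\begin{proof}
The total space of $\lambda\oplus\det\lambda$ is an orientable manifold of dimension $2+2r+1=d$ that contains $X_0$. Let $a,b$ be the standard basis of $H^1(N_0;\Z_2)$. Then $a^2=b^2=0$, and so $w(TN_0\oplus\lambda)^{-1}=(1+a)(1+b)$. Since $w_1(Q)=0$, Lemma~\ref{lem:triods} gives $\langle w_2(Q)+ab,[N_0]\rangle=0$.
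\end{proof}

\paragraph{The gate gadget.}
Let $N_1$ be the connected sum of three copies of $S^2\times S^2$. Let $A_j$ and $B_j$, $j=1,2,3$, be the two factor spheres of the $j$-th summand. Reflecting the second factor of every summand, and forming the connected sum at fixed points, we obtain an orientation-reversing diffeomorphism $\psi$ of $N_1$ that acts trivially on $H^2(N_1;\Z_2)$. Let $E$ be the mapping torus of $\psi$. It is a closed 5-manifold that contains $N_1$ as a fiber.

Put $r=k-4\ge1$. Let $J\subset T^r$ be the union of two legs of the first factor, with all other coordinates zero. The $k$-dimensional polyhedron $X_1$ is obtained from $E$ and $N_1\times T^r$ by identifying $N_1\times J$ with a bicollar of the fiber $N_1$.

\begin{lemma}\label{lem:gate}
Let $a_j,b_j\in\Z_2$ for $j=1,2,3$. There is an oriented $d$-manifold $Q\supset X_1$ with $\langle w_2(Q),[A_j]\rangle=a_j$ and $\langle w_2(Q),[B_j]\rangle=b_j$ for all $j$ if and only if $a_1b_1+a_2b_2+a_3b_3=0$.
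\end{lemma}
\begin{proof}
Let $w\in H^2(N_1;\Z_2)$ be the class with the given values. It lifts to an integral class, and the intersection form of $N_1$ is a sum of three hyperbolic planes. Thus
\[
\langle\mathcal P(w),[N_1]\rangle\equiv2(a_1b_1+a_2b_2+a_3b_3)\pmod4 .
\]

Suppose that $Q$ exists. As $w(TN_1)=1$, Lemma~\ref{lem:triods} applied to $N_1\times T^r$ gives $\langle w_4(Q),[N_1]\rangle=0$. In $H_4(E;\Z)$ we have $[N_1]=\psi_*[N_1]=-[N_1]$, and so $\langle p_1(Q),[N_1]\rangle=0$. Now~\eqref{eq:square} gives $\mathcal P(w)=0$, which is the required equation.

Conversely, suppose that $\mathcal P(w)=0$. By the theorem of Dold and Whitney~\cite{DW}, oriented bundles of rank 3 over a closed simply connected 4-manifold are classified by $(w_2,p_1)$, and every pair with $p_1\equiv\mathcal P(w_2)\pmod4$ occurs. Let $\zeta$ be the bundle over $N_1$ with invariants $(w,0)$. Then $\psi^*\zeta\cong\zeta$, so $\zeta$ extends to an oriented bundle over $E$.

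Let $Q$ be the total space of the sum of this extension, the orientation line bundle of $E$, and a trivial bundle of rank $2r-2$. It is orientable and has dimension $5+3+1+(2r-2)=d$. Over an open bicollar of the fiber, $Q$ is the product of the total space of $\zeta$ with $\R^{2r}$, and $E$ corresponds to the product of $N_1$ with the first coordinate axis. Embed $T^r$ in $\R^{2r}$ so that it meets this axis exactly in $J$. This embeds $X_1$ in $Q$. Finally, $w_2(Q)|_{N_1}=w_2(\zeta)=w$.
\end{proof}

The gadgets will be joined by 3-dimensional pieces. The next lemma shows that these create no further obstruction.

\begin{lemma}\label{lem:join}
Let $K$ be a $k$-complex, and let $K_0$ be a subcomplex that contains all simplices of dimension at least 4. Suppose that $K_0$ is embedded in an oriented $d$-manifold $Q_0$, and that $w_2(Q_0)|_{K_0}$ extends to a class $w\in H^2(K;\Z_2)$. Then $K$ is $d$-thickenable.
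\end{lemma}
\begin{proof}
By~\ref{F2}, we may assume that $K_0$ is PL embedded and that $Q_0$ is a smooth regular neighborhood of it. Add the remaining simplices one at a time, in order of dimension. For the current subcomplex $K'$, we maintain a compact oriented manifold $Q$, obtained from $Q_0$ by attaching handles of index at most 3, and a homotopy equivalence $f:K'\to Q$ that extends the embedding of $K_0$ and satisfies $f^*w_2(Q)=w|_{K'}$.

Let $\rho$ be the next simplex, and let $j\le3$ be its dimension. If $j=0$, add a ball. Otherwise $f|_{\partial\rho}$ is homotopic to an embedding in $\partial Q$, since $Q$ has a spine of dimension at most $k$ and $2+k<d$. We attach a $j$-handle along this sphere, choosing the framing as follows.
\begin{itemize}[nosep]
\item If $j=1$, choose the framing that respects the orientation.
\item If $j=2$, the normal bundle is trivial because $Q$ is oriented. The two framings give classes $w_2$ that differ by the class of the new 2-cell, so one of them gives $w$.
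\item If $j=3$, the normal bundle is trivial because $w$ vanishes on $\partial\rho$. Any framing will do, since $H^2(K'\cup\rho;\Z_2)\to H^2(K';\Z_2)$ is injective.
\end{itemize}
In the end we have a map from $K$ to the interior of $Q$ that embeds $K_0$. As $k\ge5$, we have $3+k<d$. General position relative to $K_0$ therefore makes this map an embedding.
\end{proof}

\begin{theorem}\label{thm:hard}
For every $k\ge5$, $\Thick(k,2k-1)$ is NP-complete. It is NP-hard even for complexes that are homotopy equivalent to 5-complexes.
\end{theorem}
\begin{proof}
Membership in NP is Theorem~\ref{thm:alg}. We reduce from the satisfiability of Boolean circuits made of NAND gates. Introduce variables $x_0,\dots,x_n$ over $\Z_2$ for the inputs and the gates of the circuit, where $x_0$ stands for the output. A gate $h$ with inputs $i$ and $j$ gives the equation
\begin{equation}\label{eq:gate}
x_ix_j+x_hx_0+x_0x_0=0 .
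\end{equation}
The circuit is satisfiable if and only if these equations have a solution with $x_0=1$.

Let $K_0$ be the disjoint union of one copy of $X_0$ and, for each gate, one copy of $X_1$. We obtain $K$ by adding the following pieces.
\begin{enumerate}[(1),nosep]
\item A 2-sphere $\Sigma_i$ for every variable $x_i$.
\item A solid torus with an open ball removed. Its two boundary components are identified with $N_0$ and $\Sigma_0$.
\item For every gate~\eqref{eq:gate}, six cylinders $S^2\times[0,1]$. They join the spheres $A_1,B_1,A_2,B_2,A_3,B_3$ of its gadget to $\Sigma_i,\Sigma_j,\Sigma_h,\Sigma_0,\Sigma_0,\Sigma_0$, respectively.
\end{enumerate}
All pieces have fixed triangulations that depend only on $k$, so the $k$-complex $K$ can be built in polynomial time. The gadgets deformation retract to $N_0$ and $E$, and the new pieces are attached to these cores. Hence $K$ is homotopy equivalent to a 5-complex.

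Suppose that $K$ embeds in an oriented $d$-manifold $Q$, and put $x_i=\langle w_2(Q),[\Sigma_i]\rangle$. The two ends of each piece in (2) and (3) are homologous modulo 2. Thus $x_0=1$ by Lemma~\ref{lem:constant}, and every equation~\eqref{eq:gate} holds by Lemma~\ref{lem:gate}.

Conversely, take a solution with $x_0=1$. By Lemmas~\ref{lem:constant} and~\ref{lem:gate}, $K_0$ embeds in an oriented $d$-manifold $Q_0$ whose class $w_2$ takes the value 1 on $N_0$, and the values prescribed by the solution on all the spheres $A_j$ and $B_j$. Extend this class by the value $x_i$ on $\Sigma_i$. Each piece in (2) and (3) is a connected 3-manifold, and the class has the same value on its two boundary components. So the class extends over $K$. By Lemma~\ref{lem:join}, $K$ is $d$-thickenable.
\end{proof}

\section{The Remaining Dimensions}
\label{sec:rest}

Two simple reductions cover all other pairs $(k,d)$. We use the fact that a PL manifold is smoothable if it is homotopy equivalent to a complex of dimension at most 7. This holds because $PL/O$ is 6-connected~\cite{HM}.

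\begin{lemma}\label{lem:cone}
Let $K$ be a complex with $\dim K<d$.
\begin{enumerate}[(a),nosep]
\item $K$ has a PL embedding in $\R^d$ if and only if the cone over $K$ is $(d+1)$-thickenable.
\item If $K$ is homotopy equivalent to a 5-complex, then $K$ is $d$-thickenable if and only if $K\times[0,1]$ is $(d+1)$-thickenable.
\end{enumerate}
\end{lemma}
\begin{proof}
Both forward implications are immediate. Suppose that the cone over $K$ is a subpolyhedron of a $(d+1)$-manifold. The link of the apex gives a PL embedding of $K$ in $S^d$, and this embedding misses a point. This proves~(a).

Suppose that $K\times[0,1]$ is a subpolyhedron of an oriented $(d+1)$-manifold. Extend the projection to $[0,1]$ to a real-valued PL function on this manifold. A generic level set with value in $(0,1)$ is a bicollared, hence orientable, PL $d$-manifold that contains a copy of $K$. A regular neighborhood of this copy is smoothable. This proves~(b).
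\end{proof}

\begin{theorem}\label{thm:all}
Let $d\ge4$ and $1\le k\le d$.
\begin{enumerate}[(a),nosep]
\item If $d\ge2k$, then every $k$-complex is $d$-thickenable.
\item If $(k,d)=(4,7)$, then $\Thick(k,d)$ is solvable in polynomial time.
\item In all other cases, $\Thick(k,d)$ is NP-hard.
\end{enumerate}
The same holds if the ambient manifold is only required to be an orientable PL manifold.
\end{theorem}
\begin{proof}
If $d\ge2k$, a generic linear map of a $k$-complex to $\R^d$ is an immersion, and (a) follows from~\ref{F1}. Part (b) is Theorem~\ref{thm:alg}.

Every instance of $\Thick(k,d)$ is also an instance of $\Thick(k+1,d)$. So for each $d$ it suffices to prove (c) for the smallest $k$ that is not covered by (a) or (b). For $d\le8$, these pairs $(k,d)$ are
\[
(3,4),\quad(3,5),\quad(4,6),\quad(5,7),\quad(5,8).
\]
In each case, Lemma~\ref{lem:cone}(a) gives a reduction from $\Embed(k-1,d-1)$. That problem is NP-hard by~\cite{MRST} for the first pair, and by~\cite{MTW} for the other four. For odd $d\ge9$, the smallest $k$ is $(d+1)/2\ge5$, and Theorem~\ref{thm:hard} applies. For even $d\ge10$, the smallest $k$ is $d/2+1$, and we combine Lemma~\ref{lem:cone}(b) with Theorem~\ref{thm:hard} in dimension $d-1$.

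Every complex used in (b) and (c) is homotopy equivalent to a 5-complex. Its regular neighborhood in any PL manifold is therefore smoothable, which proves the last statement.
\end{proof}

\paragraph{Open problems.}
We have proved membership in NP only for $d=2k-1$ and $k\ge4$. It cannot hold everywhere: by Lemma~\ref{lem:cone}(a) and the undecidability theorem of~\cite{MTW}, $\Thick(d-1,d)$ is undecidable for $d\ge6$. We expect $\Thick(k,d)$ to be in NP whenever $2d\ge3k+2$, but have no proof for $d<2k-1$. For $k\ge8$, Theorem~\ref{thm:criterion} concerns smooth ambient manifolds only. We do not know whether non-smoothable PL manifolds of dimension $2k-1$ contain additional $k$-complexes.

\end{document}
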